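\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\ve}{\varepsilon}

\title{Heat kernels, weak Bakry-\'Emery estimates and BV functions on curved bundles over fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R^k$ act isometrically on a geodesic space, with orbits that are snowflakes of order $a$. We prove that a sub-Gaussian diffusion of walk dimension $d_W<2a$ on the quotient has a unique sub-Gaussian lift, and that the lift has exactly the same weak Bakry-\'Emery exponents. The threshold $d_W/2$ for $a$ cannot be lowered. Iterating the theorem gives a sub-Riemannian theory over fractals. The signature of Brownian motion on the Sierpinski gasket, the Sierpinski carpet or the Menger sponge satisfies two-sided heat kernel estimates, and equations driven by these processes satisfy a H\"ormander theorem. We also determine when the critical weak Bakry-\'Emery condition passes to the total space. Over the planar gasket this yields a complete BV theory on non-product spaces of arbitrarily large dimension. Over the tetrahedral gasket the condition holds, but there is no non-zero BV function.
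\end{abstract}

\tableofcontents

\section{Introduction}

Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite{A} developed a theory of functions of bounded variation on spaces with sub-Gaussian heat kernels. It rests on the weak Bakry-\'Emery estimate
\begin{equation}\label{wBE}
|P_tf(x)-P_tf(x')|\le C\Bigl(\frac{d(x,x')}{t^{1/d_W}}\Bigr)^{\kappa}\|f\|_\infty ,
\end{equation}
called $wBE(\kappa)$, at the critical value $\kappa=d_W-\lambda_1^\#$. Here $\lambda_1^\#$ is the $L^1$ Korevaar-Schoen critical exponent. They verify this hypothesis for nested fractals and their direct products. They regard such products as flat, and propose looking for higher dimensional spaces on which \eqref{wBE} follows from a geometric curvature condition.

This paper gives such a condition. The curvature is that of a connection, and it is carried by the loops of the fractal. The resulting spaces are related to a fractal as Carnot groups are related to $\R^n$.

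Section~\ref{S:prelim} fixes the setting and proves two lemmas. Section~\ref{S:lift} contains the lifting theorem, and Section~\ref{S:BV} treats the BV class of the lifted space. Carnot bundles and H\"ormander's theorem are the subject of Section~\ref{S:Carnot}. Section~\ref{S:ex} discusses gaskets and carpets.

\subsection*{Bundles with snowflaked fibers}

The center of the Heisenberg group acts by isometries, $d(y,y+u)\asymp|u|^{1/2}$, and the quotient is the plane. We keep only these features. Let $Y$ be a proper geodesic space with an isometric action of $\R^k$ such that
\[
d(y,y+u)\asymp|u|^{1/a},
\]
and let $X=Y/\R^k$. This is a two-sided curvature condition. The displayed estimate bounds the holonomy of a triangle of size $r$ by $Cr^a$. The geodesic property forces holonomy of that order to occur in every ball and in every direction.

For a fractal $X$ the usual tools of hypoellipticity are missing. The diffusion is not generated by vector fields, and there is no Cameron-Martin space. We use instead time reversal, cancellation between paths which do and do not follow a loop, and comparison with the base semigroup at every scale.

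\subsection*{Main results}

Suppose that $X$ carries a diffusion with two-sided sub-Gaussian estimates, with Hausdorff dimension $d_H$ and walk dimension $d_W$.
\begin{enumerate}
\item \underline{Lifting theorem} (Theorem~\ref{T:lift}): If $2a>d_W$, the diffusion has a unique lift to $Y$ that satisfies two-sided sub-Gaussian estimates with exponents $(d_H+ka,d_W)$. For each $\kappa$, the lift satisfies $wBE(\kappa)$ if and only if the base does. If $2a<d_W$, no invariant diffusion with these exponents exists.
\item \underline{Critical exponent} (Theorem~\ref{T:BV}): Suppose also that $X$ satisfies the hypothesis of \cite{A} with $\lambda_1^\#=\lambda$ and has BV cutoff functions at all scales. Then $\lambda_1^\#(Y)=\min(\lambda,a)$, and $Y$ satisfies the hypothesis of \cite{A} if and only if $a\ge\lambda$.
\item \underline{Carnot bundles} (Theorem~\ref{T:Carnot}): Suppose $d_W<4$ and $X$ maps to $\R^n$ with loops of non-degenerate area at all scales. Then the horizontal lift of the diffusion to any Carnot group over $\R^n$ satisfies two-sided sub-Gaussian estimates. This applies in particular to the truncated signature of every order.
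\item \underline{H\"ormander's theorem} (Theorem~\ref{T:Hor}): In the same setting, the solution of an equation $dz=\sum V_i(z)\,d\mathbf x^i$ driven by the diffusion has a smooth density if the Lie brackets of length at least two span at the starting point.
\end{enumerate}

\subsection*{Main examples}

The last two results apply to the Sierpinski gasket, and to all generalized Sierpinski carpets in $\R^2$ and $\R^3$.

Bundles over gaskets in $\R^n$ show three different behaviors (Theorem~\ref{T:gasket}). For $n=2$ the whole theory of \cite{A} holds on every Carnot bundle. These spaces have arbitrarily large dimension and are not bi-Lipschitz equivalent to products. For $n=3$ the step two bundle satisfies the hypothesis of \cite{A}, yet $BV=\{0\}$. For $4\le n\le12$ that hypothesis fails on the step two bundle, although it holds on the base.

We do not settle \cite[Open Question 5.5]{A}, which concerns the critical estimate on the carpet itself.

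\subsection*{Earlier work}

Hambly and Lyons \cite{HL} constructed a stochastic area for Brownian motion on the gasket, and used it to solve differential equations. We know of no earlier heat kernel estimates or density theorems for these objects. Magnetic operators on fractals, which are closely related to the twisted semigroups of Section~\ref{S:lift}, are studied in \cite{HR}.

Over $\R^n$, Gaussian estimates on nilpotent groups are classical \cite{VSC}, and Friz and Victoir \cite{FV08} used them to define Markovian rough paths. Density theorems for such drivers are in \cite{ChO,Ya}, and for Gaussian drivers in \cite{BH,CHLT}. Our curvature condition was suggested by the sub-Riemannian manifolds with transverse symmetries of Baudoin and Garofalo \cite{BG}. Non-smooth sub-Riemannian manifolds of non-integer dimension with a Poincar\'e inequality were recently constructed by Eriksson-Bique and Le Donne \cite{EL}. Laakso-type gluing is a different way to produce non-product sub-Gaussian spaces, see \cite{Mu}.

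Three techniques are borrowed. Lemma~\ref{L:rev} is based on the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, which was applied to areas in \cite{BHL}. The proof of Theorem~\ref{T:Hor} uses short-time approximation in the manner of Fournier and Printems \cite{FP}, and the greedy partitions of \cite{CLL,CO}.

\subsection*{Convention and notations}

The letters $c,C$ denote positive constants whose values may vary, and $\asymp$ means comparability up to such constants. They never depend on points, radii or times unless we say so. We write $\|\cdot\|_q$ for $L^q$ norms, both of functions and of random variables.

\section{Preliminaries}\label{S:prelim}

\subsection{Fractional diffusions}

\begin{definition}
Let $(X,d)$ be a proper geodesic space with a Radon measure satisfying $\mu(B(x,r))\asymp r^{d_H}$ for all $x$ and $r>0$, and let $d_W\ge2$. A fractional diffusion of type $(d_H,d_W)$ is a conservative Markov process $(\xi_t,\Pb_x)$ with continuous paths, whose transition density $p_t(x,x')$ is symmetric, continuous in $(x,x')$, and bounded above and below by expressions
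\begin{equation}\label{HK}
Ct^{-d_H/d_W}\exp\Bigl(-c\bigl(d(x,x')^{d_W}/t\bigr)^{1/(d_W-1)}\Bigr),
\end{equation}
with possibly different constants in the two bounds.
\end{definition}

This is the notion of \cite[Section 3]{Ba}. The process is Feller, and its Dirichlet form is regular and strongly local. Thus the standing assumptions of \cite{A} hold when $d_W>2$. We write $P_t$ for the semigroup. By \eqref{HK}, $\|d(\xi_0,\xi_t)\|_q\le C_qt^{1/d_W}$ for every $q<\infty$.

The estimates \eqref{HK} imply a parabolic Harnack inequality, hence H\"older continuity of bounded caloric functions \cite{BGK}. So $wBE(\kappa)$ holds for some $\kappa>0$. Since $X$ is geodesic, necessarily $\kappa\le1$. Weights can be inserted with no loss in the exponent.

\begin{lemma}\label{L:weight}
Assume $wBE(\kappa)$. For every $l\ge0$ and $r=d(x,x')\le t^{1/d_W}$,
\[
\int_X|p_t(x,z)-p_t(x',z)|\Bigl(1+\frac{d(x,z)}{t^{1/d_W}}\Bigr)^l d\mu(z)\le C_l\Bigl(\frac r{t^{1/d_W}}\Bigr)^\kappa .
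\]
\end{lemma}

\begin{proof}
We may take $l>1$ and $r>0$. Let $W(t)$ be the left side and $\nu_t=p_t(x,\cdot)-p_t(x',\cdot)$. For $L\ge2$ we have $\nu_{Lt}=P_{(L-1)t}\nu_t$, so the moment bounds give
\[
W(Lt)\le C\|\nu_t\|_1+CL^{-l/d_W}W(t),
\]
with $C$ independent of $L$. By $wBE(\kappa)$, $\|\nu_t\|_1\le C(r/t^{1/d_W})^\kappa$. Hence $W^*(t)=(t^{1/d_W}/r)^\kappa W(t)$ satisfies
\[
W^*(Lt)\le CL^{\kappa/d_W}+CL^{(\kappa-l)/d_W}W^*(t).
\]
Fix $L$ so that the coefficient of $W^*(t)$ is at most $1/2$. The moment bounds control $W^*$ on $[r^{d_W},Lr^{d_W}]$, and the lemma follows by iteration.
\end{proof}

\subsection{Korevaar-Schoen classes}

For $f\in L^1(X,\mu)$ set
\[
I(f,\rho)=\rho^{-d_H}\iint_{d(x,x')<\rho}|f(x)-f(x')|\,d\mu\,d\mu,\qquad [f]_\lambda=\sup_{\rho>0}\rho^{-\lambda}I(f,\rho),
\]
and $KS^{\lambda,1}(X)=\{f\in L^1:[f]_\lambda<\infty\}$. Let $\lambda_1^\#$ be the supremum of the $\lambda$ for which this space is non-zero, and $\lambda_1^*$ the supremum of those for which it is dense in $L^1$. In \cite{A}, $BV(X)=KS^{\lambda_1^\#,1}(X)$, and the main hypothesis \cite[Assumption 4.6]{A} is
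\begin{equation}\label{crit}
X\text{ satisfies }wBE(d_W-\lambda_1^\#).
\end{equation}
We recall from \cite[Theorem 3.11]{A} that, for $d_W>2$, $wBE(\kappa)$ implies $\lambda_1^\#\le d_W-\kappa$.

\begin{definition}
We say $X$ satisfies $Cut(\lambda)$ if there are $A,C$ such that every ball $B(x,r)$ has a Borel function $\chi:X\to[0,1]$ with $\chi=1$ on $B(x,r)$, $\chi=0$ off $B(x,Ar)$, and $[\chi]_\lambda\le Cr^{d_H-\lambda}$. We call $X$ $\lambda$-critical if $d_W>2$ and both $Cut(\lambda)$ and $wBE(d_W-\lambda)$ hold.
\end{definition}

Assume $Cut(\lambda)$. Let $\chi_i$ be cutoffs for the balls $B(x_i,r)$, where $\{x_i\}$ is a maximal $r$-separated set, and let $\psi_i=\chi_i/\sum_j\chi_j$. The sum in the denominator is at least $1$, so
\[
\sum_i|\psi_i(x)-\psi_i(x')|\le2\sum_i|\chi_i(x)-\chi_i(x')|.
\]
For a ball $B$ of radius $R$ and $\rho\le r\le R$, counting the cutoffs involved gives
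\begin{equation}\label{partition}
\rho^{-d_H}\iint_{x\in B,\ d(x,x')<\rho}\ \sum_i|\psi_i(x)-\psi_i(x')|\,d\mu\,d\mu\le CR^{d_H}(\rho/r)^\lambda .
\end{equation}
In particular $\psi_i\in KS^{\lambda,1}$, and this space is dense in $L^1$. A $\lambda$-critical space therefore has $\lambda_1^*=\lambda_1^\#=\lambda$, satisfies \eqref{crit}, and has a dense BV class.

\subsection{Functionals that are odd under time reversal}

\begin{lemma}\label{L:rev}
Let $\xi$ be a fractional diffusion and $q\ge2$. Let $\eta$ be a Borel function of the path on $[0,h]$ which changes sign when the path is reversed, and put $A=\sup_x\|\eta\|_{L^{2q}(\Pb_x)}$. Let $\eta_i$ be its value on $[ih,(i+1)h]$. If $n$ is a power of $2$, then for every $x$,
\[
\Bigl\|\sum_{i<n}\eta_i\Bigr\|_{L^q(\Pb_x)}\le C_q\sqrt n\,A .
\]
\end{lemma}

\begin{proof}
Put $\bar\eta(x)=\E_x\eta$, $s=nh$ and $M=\sum_{i<n}(\eta_i-\bar\eta(\xi_{ih}))$. Burkholder's inequality gives $\|M\|_{2q}\le C\sqrt nA$ from every starting point. Let $\widehat M$ be the same functional of the path reversed on $[0,s]$. Since $\eta$ is odd,
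\begin{equation}\label{LZ}
2\sum_{i<n}\eta_i=M-\widehat M+\bar\eta(\xi_0)-\bar\eta(\xi_s).
\end{equation}
By reversibility and the Cauchy-Schwarz inequality,
\[
\int p_s(x,z)\,\E_z|\widehat M|^q\,d\mu(z)=\int\E_z\bigl[p_s(x,\xi_s)|M|^q\bigr]d\mu(z)\le(C\sqrt nA)^q\int\bigl(\E_z\,p_s(x,\xi_s)^2\bigr)^{1/2}d\mu(z).
\]
We have $\E_z\,p_s(x,\xi_s)^2\le Cs^{-d_H/d_W}p_{2s}(x,z)$, so the last integral is bounded by \eqref{HK}. Applying \eqref{LZ} on the interval $[s,2s]$ gives $\|\sum_{n\le i<2n}\eta_i\|_{L^q(\Pb_x)}\le C\sqrt nA$. Now sum over the blocks $\{0\},[1,2),[2,4),\dots$
\end{proof}

\section{The lifting theorem}\label{S:lift}

\begin{assumption}\label{As}
The space $(Y,d)$ is proper and geodesic. The group $\R^k$ acts on it by isometries $y\mapsto y+u$, and $d(y,y+u)\asymp|u|^{1/a}$ for some $a>0$. The quotient $X=Y/\R^k$, with the quotient metric, carries a fractional diffusion $\xi$ of type $(d_H,d_W)$.
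\end{assumption}

A Borel section identifies $Y$ with $X\times\R^k$ as a Borel space, so that the action is by translation. The measure $\tm=\mu\otimes du$ does not depend on the section. Put $D=d_H+ka$.

\begin{theorem}\label{T:lift}
Suppose Assumption~\ref{As} holds.
\begin{enumerate}
\item If $2a>d_W$, there is exactly one fractional diffusion $\zeta$ of type $(D,d_W)$ on $(Y,d,\tm)$ whose projection to $X$ has the law of $\xi$. It commutes with the action. For each $\kappa$, it satisfies $wBE(\kappa)$ if and only if $\xi$ does.
\item If $2a<d_W$, no fractional diffusion of type $(D,d_W)$ on $(Y,d,\tm)$ commutes with the action.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The connection}

Choose a Borel map $\phi_0$ with $d((x,0),(x',\phi_0(x,x')))=d(x,x')$. By invariance, $(x',-\phi_0(x',x))$ is also a nearest point to $(x,0)$ in its fiber. Hence $|\phi_0(x,x')+\phi_0(x',x)|\le Cd(x,x')^a$. Set $\phi(x,x')=\frac12(\phi_0(x,x')-\phi_0(x',x))$. For $y=(x,u)$ and $y'=(x',u')$ define
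\[
\omega(y,y')=u'-u-\phi(x,x').
\]
Both $\phi$ and $\omega$ are antisymmetric, and the triangle inequality gives
\begin{gather}
d(y,y')\asymp d(x,x')+|\omega(y,y')|^{1/a},\label{ballbox}\\
|\phi(x,x')+\phi(x',x'')+\phi(x'',x)|\le C\operatorname{diam}\{x,x',x''\}^a.\label{curv}
\end{gather}
By \eqref{ballbox}, $\tm(B(y,r))\asymp r^D$.

Divide a geodesic from $(x,0)$ to $(x,u)$ into $N$ equal parts and project the division points. This gives a closed chain $x=x_0,x_1,\dots,x_N=x$ with
\begin{equation}\label{chain}
d(x_j,x_{j+1})\le\frac{C|u|^{1/a}}N,\qquad\Bigl|u-\sum_{j<N}\phi(x_j,x_{j+1})\Bigr|\le CN^{1-a}|u| .
\end{equation}

Assume $2a>d_W$ from now on, except in the proof of part 2. In particular $a>1$. Until Section~\ref{S:end}, times are dyadic rationals.

\subsection{Construction of the lift}

For $h=2^{-n}$ and $t\in h\mathbb N$ let $S_t^n=\sum_{i<t/h}\phi(\xi_{ih},\xi_{(i+1)h})$. The difference $S_t^{n+1}-S_t^n$ is a sum of shifts of
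\[
\eta=\phi(\xi_0,\xi_{h/2})+\phi(\xi_{h/2},\xi_h)-\phi(\xi_0,\xi_h).
\]
This functional is odd under reversal, and $\|\eta\|_q\le C_qh^{a/d_W}$ by \eqref{curv}. If $t$ is a power of $2$, Lemma~\ref{L:rev} gives
\[
\|S^{n+1}_t-S_t^n\|_q\le C_q(t/h)^{1/2}h^{a/d_W}.
\]
This is summable in $n$ because $2a>d_W$. So $Z_t=\lim S_t^n$ exists almost surely under every $\Pb_x$, for all dyadic $t$. It is additive, and odd under reversal.

Define $\zeta_t=(\xi_t,u+Z_t)$ when $\zeta_0=(x,u)$. The estimate above gives $\|d(\zeta_0,\zeta_t)\|_q\le C_qt^{1/d_W}$ when $t$ is a power of $2$. Binary expansion extends this to all dyadic $t$. By Kolmogorov's criterion, $\zeta$ extends to a continuous process in $Y$, and for all $q<\infty$,
\begin{equation}\label{mom}
\Bigl\|\sup_{s\le t}d(\zeta_0,\zeta_s)\Bigr\|_q\le C_qt^{1/d_W},\qquad\|Z_t-\phi(\xi_0,\xi_t)\|_q\le C_qt^{a/d_W},
\end{equation}
uniformly in the starting point. Put $Q_tF(y)=\E_yF(\zeta_t)$. Additivity of $Z$ gives the Markov property at dyadic times, and oddness shows that $Q_t$ is $\tm$-symmetric.

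\subsection{Smoothing along the fibers}

For $b\in\R^k$ consider the twisted semigroup $Q^b_tf(x)=\E_x[e^{ib\cdot Z_t}f(\xi_t)]$.

\begin{proposition}\label{P:twist}
We have $\|Q_t^bf\|_\infty\le C\exp(-ct|b|^{d_W/a})\|f\|_\infty$.
\end{proposition}

\begin{proof}
Let $b\ne0$, $r=|b|^{-1/a}$ and $u=\pi b/|b|^2$, so that $e^{ib\cdot u}=-1$. Let $N$ be a large integer, to be fixed below. Given $x$, we use two closed chains of length $N$: the chain \eqref{chain}, and the constant chain $x_j=x$. Choose a power of two $h$ such that $\rho=h^{1/d_W}\asymp r/N$ bounds all the steps in \eqref{chain}. Put $B_j=B(x_j,\rho)$.

Let $z\in B_j$ and let $U\subset B_{j+1}$ have at least half the measure of $B_{j+1}$. By \eqref{HK}, $\Pb_z(\xi_h\in U)\ge2c_0$. By \eqref{mom} there is $\Lambda$ with
\[
\Pb_z\bigl(|Z_h-\phi(\xi_0,\xi_h)|>\Lambda\rho^a\bigr)\le c_0.
\]
Neither $c_0$ nor $\Lambda$ depends on $N$.

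Now let $U\subset B(x,\rho)$ have at least half the measure of this ball. Let $\mathcal A$ be the event that $\xi_{jh}\in B_j$ for $j<N$, that $\xi_{Nh}\in U$, and that each increment $Z_{(j+1)h}-Z_{jh}$ is within $\Lambda\rho^a$ of $\phi(\xi_{jh},\xi_{(j+1)h})$. Then $\Pb_x(\mathcal A)\ge c_0^N$. On $\mathcal A$, \eqref{curv} gives
\[
\phi(\xi_{jh},\xi_{(j+1)h})=\phi(\xi_{jh},x_j)+\phi(x_j,x_{j+1})+\phi(x_{j+1},\xi_{(j+1)h})+O(\rho^a).
\]
Summing over $j$,
\[
Z_{Nh}=u_*+\phi(x,\xi_{Nh})+O(N^{1-a}r^a),
\]
where $u_*=u$ for the chain \eqref{chain} and $u_*=0$ for the constant chain. Fix $N$ so large that $|b|$ times the error is at most $1/4$.

Let $|f|\le1$. After multiplying $f$ by a unimodular constant, assume $Q^b_{Nh}f(x)\ge0$. Put $f_*(z)=\operatorname{Re}(e^{ib\cdot\phi(x,z)}f(z))$. One of the sets $\{f_*\le0\}$ and $\{f_*\ge0\}$ occupies at least half of $B(x,\rho)$; take its intersection with the ball as $U$. Use the constant chain in the first case and the chain \eqref{chain} in the second. In either case $\operatorname{Re}(e^{ib\cdot Z_{Nh}}f(\xi_{Nh}))\le1/4$ on $\mathcal A$. Thus
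\[
\|Q^b_{Nh}\|_{\infty\to\infty}\le1-\tfrac34c_0^N.
\]
Since $Nh\asymp|b|^{-d_W/a}$, iteration completes the proof.
\end{proof}

\begin{lemma}\label{L:vert}
We have $\|Q_tF\|_\infty\le Ct^{-D/d_W}\|F\|_1$. For each $\theta\in(0,1)$,
\begin{equation}\label{vert}
|Q_tF(y+v)-Q_tF(y)|\le C_\theta\bigl(|v|/t^{a/d_W}\bigr)^\theta\|F\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $|Q^b_{t/2}f|\le P_{t/2}|f|$, Proposition~\ref{P:twist} gives
\[
\|Q_t^b\|_{1\to\infty}\le Ct^{-d_H/d_W}\exp(-ct|b|^{d_W/a}).
\]
Let $F$ be a finite sum of products of bounded integrable functions of $x$ and Schwartz functions of $u$. Write $F(x,u)=\int e^{ib\cdot u}F_b(x)\,db$. Then $\|F_b\|_1\le\|F\|_1$ and $Q_tF(x,u)=\int e^{ib\cdot u}Q_t^bF_b(x)\,db$. This yields the first assertion, and also
\[
|Q_tF(y+v)-Q_tF(y)|\le C|v|\,t^{-(D+a)/d_W}\|F\|_1 .
\]
Both bounds extend to Borel $F\in L^1$ by approximation in $L^1$ of the sum of $\tm$ and the laws involved.

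For \eqref{vert}, we may assume $\ve=|v|/t^{a/d_W}\le1$. Split $F$ into its parts inside and outside $B(y,Rt^{1/d_W})$, where $R\ge1$. By the last display and \eqref{mom}, the left side of \eqref{vert} is at most $C_q(\ve R^D+R^{-q})\|F\|_\infty$. Take $R=\ve^{-(1-\theta)/D}$ and $q$ large.
\end{proof}

\subsection{The weak Bakry-\'Emery estimate}

\begin{proposition}\label{P:wBE}
If $P_t$ satisfies $wBE(\kappa)$, so does $Q_t$.
\end{proposition}

\begin{proof}
Let $\|F\|_\infty\le1$. As $\kappa\le1<a$, we can fix $\theta<1$ with $\gamma=a\theta>\kappa$. By \eqref{ballbox} and \eqref{vert}, it suffices to compare $Q_tF$ at $(x_0,u_0)$ and $(x_1,u_0+\phi(x_0,x_1))$, where $r=d(x_0,x_1)$ satisfies $0<r^{d_W}\le t/2$.

For a function $H$ on $Y$ put $H^\sharp(x)=H(x,u_0+\phi(x_0,x))$. We must bound $\delta(Q_tF)^\sharp$, where $\delta f=|f(x_1)-f(x_0)|$.

Suppose $H=Q_{t'}F$ with $t'\ge t/2$. Then
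\[
(Q_sH)^\sharp(x)-P_sH^\sharp(x)=\E_x\bigl[H(\xi_s,u_0+\phi(x_0,x)+Z_s)-H(\xi_s,u_0+\phi(x_0,\xi_s))\bigr].
\]
The two arguments of $H$ lie in one fiber. By \eqref{curv} and \eqref{mom}, their difference has expected norm at most $C(d(x_0,x)+s^{1/d_W})^a$. So \eqref{vert} gives
\begin{equation}\label{freeze}
|(Q_sH)^\sharp(x)-P_sH^\sharp(x)|\le C\Bigl(\frac st\Bigr)^{\gamma/d_W}\Bigl(1+\frac{d(x_0,x)}{s^{1/d_W}}\Bigr)^\gamma .
\end{equation}

Let $s_j=2^{-j}t$, and choose $J\ge1$ with $r^{d_W}\le s_J<2r^{d_W}$. Put $H_j=Q_{t-s_j}F$ and $f_j=P_{s_j}H_j^\sharp$. For $1\le j<J$,
\[
f_{j+1}-f_j=P_{s_{j+1}}\bigl[(Q_{s_{j+1}}H_j)^\sharp-P_{s_{j+1}}H_j^\sharp\bigr].
\]
Lemma~\ref{L:weight} and \eqref{freeze} give
\[
\delta(f_{j+1}-f_j)\le C(r/t^{1/d_W})^\kappa\,2^{-j(\gamma-\kappa)/d_W}.
\]
Also $\delta f_1\le C(r/t^{1/d_W})^\kappa$ by hypothesis. Finally, \eqref{freeze} with $s=s_J$ and $H=H_J$ bounds $|(Q_tF)^\sharp-f_J|$ by $C(r/t^{1/d_W})^\gamma$ at $x_0$ and at $x_1$. Adding these estimates proves the proposition.
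\end{proof}

\subsection{Proof of Theorem~\ref{T:lift}}\label{S:end}

\emph{Existence.} The base satisfies $wBE(\kappa)$ for some $\kappa>0$. By continuity of paths, symmetry and the bounds of Lemma~\ref{L:vert} and Proposition~\ref{P:wBE} extend to all $t>0$. In particular $Q_t$ preserves $C_b(Y)$, so the semigroup and Markov properties also extend to all times. With \eqref{mom}, this makes $\zeta$ a symmetric Feller diffusion.

By Lemma~\ref{L:vert} the law of $\zeta_{t/2}$ has a bounded density $q^0_{t/2}(y,\cdot)$. Then
\[
q_t(y,y')=\int q^0_{t/2}(y,z)\,q^0_{t/2}(y',z)\,d\tm(z)
\]
is a symmetric transition density. Lemma~\ref{L:vert} and Proposition~\ref{P:wBE} give
\[
q_t\le Ct^{-D/d_W},\qquad|q_t(y,z)-q_t(y',z)|\le Ct^{-D/d_W}\bigl(d(y,y')/t^{1/d_W}\bigr)^\kappa .
\]
By \eqref{mom} and the Cauchy-Schwarz inequality, $q_t(y,y)\ge ct^{-D/d_W}$. Hence $q_t(y,y')\ge ct^{-D/d_W}$ whenever $d(y,y')\le ct^{1/d_W}$.

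The mean exit time of $B(y,r)$ from its center is comparable to $r^{d_W}$. The lower bound follows from \eqref{mom}. For the upper bound, the estimate on $q_t$ shows that from any point the process is outside the ball at time $Cr^{d_W}$ with probability at least $1/2$.

On a geodesic Ahlfors regular space, a uniform upper bound, a near-diagonal lower bound and mean exit time estimates of this form imply the two-sided bounds \eqref{HK}, by \cite[Theorem 3.11]{Ba}. So $\zeta$ is a fractional diffusion of type $(D,d_W)$. It commutes with the action by construction. If it satisfies $wBE(\kappa)$, then so does $\xi$: apply the estimate to functions of $x$ alone, at nearest points of two fibers.

\emph{Uniqueness.} Let $\zeta'_t=(\xi_t,u'_t)$ be another such diffusion. Apply Lemma~\ref{L:rev} on $Y$ to $\eta=\omega(\zeta'_0,\zeta'_h)$, with $h=2^{-n}$. If $t$ is a power of $2$,
\[
\|u'_t-u'_0-S_t^n\|_2\le C(t/h)^{1/2}h^{a/d_W}\longrightarrow0 .
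\]
By the Markov property and continuity, $\zeta'$ is the lift constructed above.

\emph{Part 2.} Suppose $(\xi_t,u_t)$ is an invariant fractional diffusion of type $(D,d_W)$, and let $h=1/n$. Given $\xi_0,\xi_h,\dots,\xi_1$, the increments $u_{(i+1)h}-u_{ih}$ are independent. With probability at least $c$ we have $d(\xi_{ih},\xi_{(i+1)h})\le h^{1/d_W}$. In that case the two-sided bounds show that the conditional density of the increment is at most $Ch^{-ka/d_W}$, so its conditional variance is at least $ch^{2a/d_W}$. By \eqref{ballbox},
\[
C\ge\E|u_1-u_0-\phi(\xi_0,\xi_1)|^2\ge c\,h^{2a/d_W-1}.
\]
Letting $h\to0$ gives $2a\ge d_W$. \qed

\section{BV class of a bundle}\label{S:BV}

\begin{theorem}\label{T:BV}
Suppose Assumption~\ref{As} holds, $2a>d_W$, and $X$ is $\lambda$-critical. Then
\[
\lambda_1^*(Y)=\lambda_1^\#(Y)=\min(\lambda,a).
\]
The space $Y$ satisfies \eqref{crit} if and only if $a\ge\lambda$. If $a>\lambda$, it is $\lambda$-critical.
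\end{theorem}

The main point is to construct cutoff functions. We do so by averaging parallel transport over a random chain of points that converges to $x$.

\begin{lemma}\label{L:cut}
If $X$ satisfies $Cut(\lambda)$, then $Y$ satisfies $Cut(\min(\lambda,a))$ when $\lambda\ne a$, and $Cut(\lambda')$ for all $\lambda'<a$ when $\lambda=a$.
\end{lemma}

\begin{proof}
Fix $y_0=(x_0,u_0)$ and $R>0$, and let $r_n=2^{-n}R$. For $n\ge1$, let $(\psi_{n,i})_i$ be the partition of unity in \eqref{partition} at scale $r_n$, with centers $x_{n,i}$.

Let $y=(x,u)$ with $x\in B(x_0,(A+1)R)$. Put $z_0=x_0$, and choose independent random points $z_n$, $n\ge1$, with $\Pb(z_n=x_{n,i})=\psi_{n,i}(x)$. Define
\[
T_n(y)=u-u_0-\sum_{j<n}\phi(z_j,z_{j+1})-\phi(z_n,x).
\]
Since $d(z_n,x)\le Cr_n$, \eqref{curv} gives $|T_{n+1}-T_n|\le Cr_n^a$. So $T=\lim T_n$ exists and $|T-T_n|\le Cr_n^a$. Let $\Psi(y)=\E\,T(y)$. Then $|\Psi(y)-\omega(y_0,y)|\le CR^a$.

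Let $y'=(x',u')$ be a second such point, with $d(y,y')<\rho\le R$. Define $N$ by $r_{N+1}<\rho\le r_N$, and put $\delta_n(x,x')=\sum_i|\psi_{n,i}(x)-\psi_{n,i}(x')|$. Couple the two random sequences so that $\Pb(z_n\ne z'_n)\le\delta_n(x,x')$. If $n\le N$ and the sequences agree up to index $n$, then
\[
T_n(y')-T_n(y)=\omega(y,y')+O(r_n^a)=O(r_n^a).
\]
Using the largest such $n$ and taking expectations,
\[
|\Psi(y)-\Psi(y')|\le C\rho^a+C\sum_{n=1}^Nr_n^a\,\delta_n(x,x').
\]

Let $\chi$ be a cutoff for $B(x_0,R)$. Let $\vartheta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large constant $K$ put
\[
\widetilde\chi(y)=\chi(x)\,\vartheta\bigl(|\Psi(y)|/(KR^a)\bigr).
\]
By \eqref{ballbox}, $\widetilde\chi=1$ on $B(y_0,R)$ and $\widetilde\chi=0$ off $B(y_0,CR)$.

For fixed $x,x'$, the pairs $(u,u')$ that contribute to $I(\widetilde\chi,\rho)$ have measure at most $CR^{ka}\rho^{ka}$. So for $\rho\le R$, \eqref{partition} gives
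\[
I(\widetilde\chi,\rho)\le CR^D\Bigl[(\rho/R)^\lambda+(\rho/R)^a+\sum_{n=1}^N(r_n/R)^a(\rho/r_n)^\lambda\Bigr].
\]
The bracket is $O((\rho/R)^{\min(\lambda,a)})$ if $\lambda\ne a$, with an extra factor $1+\log(R/\rho)$ if $\lambda=a$. For $\rho>R$ we use $I(\widetilde\chi,\rho)\le C\|\widetilde\chi\|_1\le CR^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BV}]
Lemma~\ref{L:cut} gives $\lambda_1^*(Y)\ge\min(\lambda,a)$. By Theorem~\ref{T:lift}, $Y$ satisfies $wBE(d_W-\lambda)$, so $\lambda_1^\#(Y)\le\lambda$.

Let $f\in KS^{\lambda',1}(Y)$ with $\lambda'>a$. Comparing both $f(y)$ and $f(y+v)$ with the values of $f$ on $B(y,|v|^{1/a})$ gives
\[
\|f(\cdot+v)-f\|_1\le CI(f,C|v|^{1/a})\le C|v|^{\lambda'/a}[f]_{\lambda'}.
\]
The left side is subadditive in $v$ and $\lambda'/a>1$, so it vanishes. An invariant integrable function is zero. Thus $\lambda_1^\#(Y)\le a$.

The assertions for $a\ge\lambda$ now follow. If $a<\lambda$ and $Y$ satisfied \eqref{crit}, then $Y$, and hence $X$, would satisfy $wBE(d_W-a)$. This would give $\lambda=\lambda_1^\#(X)\le a$, a contradiction.
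\end{proof}

\section{Carnot bundles and H\"ormander's theorem}\label{S:Carnot}

Throughout this section we make the following assumption.

\begin{assumption}\label{As2}
The space $X$ carries a fractional diffusion with $d_W<4$, and $\pi:X\to\R^n$ is Lipschitz, $n\ge2$. For every $x$, every $r>0$ and every alternating bilinear form $\sigma$ on $\R^n$ of norm one, there is a loop at $x$ of length at most $r$ with $\bigl|\oint\sigma(\pi,d\pi)\bigr|\ge cr^2$.
\end{assumption}

It follows that $\pi(B(x,r))$ is not close to a hyperplane: for each unit vector $e$,
\begin{equation}\label{nonflat}
\sup_{x'\in B(x,r)}|\langle e,\pi(x')-\pi(x)\rangle|\ge cr .
\end{equation}
Indeed, take a unit vector $e'\perp e$. The integral of $\langle e,\pi-\pi(x)\rangle\,d\langle e',\pi\rangle$ over a loop at $x$ of length at most $r$ is bounded by $Cr$ times the left side.

\subsection{Heat kernel estimates}

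Let $G$ be a Carnot group with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, where $\g_1=\R^n$, and let $G'=[G,G]$. We write $|g|$ for the Carnot-Carath\'eodory norm and $\|\cdot\|$ for a Euclidean norm on $\g$. Let $\bar g\in\R^n$ be the first layer of $\log g$. For a rectifiable curve $\gamma$ in $X$, let $S(\gamma)\in G$ be the increment of the horizontal lift of $\pi\circ\gamma$. Define
\[
X_G=\{(x,g)\in X\times G:\bar g=\pi(x)\}.
\]
Let $d_G((x,g),(x',g'))$ be the infimum of the lengths of curves $\gamma$ from $x$ to $x'$ with $S(\gamma)=g^{-1}g'$. We give $X_G$ the product of $\mu$ and Lebesgue measure on $\g_2\oplus\dots\oplus\g_s$. The group $G'$ acts by $h(x,g)=(x,hg)$ and preserves the metric and the measure.

\begin{theorem}\label{T:Carnot}
The diffusion on $X$ lifts to a fractional diffusion on $X_G$ of type $(D,d_W)$, where
\[
D=d_H+\sum_{j=2}^sj\dim\g_j .
\]
The lift commutes with $G'$, and satisfies $wBE(\kappa)$ if and only if the base does. If $X$ is $\lambda$-critical with $\lambda<2$, so is $X_G$.
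\end{theorem}

We first prove a version of Chow's theorem.

\begin{lemma}\label{L:Chow}
For every $x\in X$ and $g\in G'$ there is a loop $\gamma$ at $x$ with $S(\gamma)=g$ and length at most $C|g|$. Consequently
\begin{equation}\label{dG}
d_G((x,g),(x',g'))\asymp d(x,x')+|g^{-1}g'| .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. By the inductive hypothesis for $G/\exp\g_s$, it suffices to treat $g=\exp u$ with $u\in\g_s$.

We claim that for each unit vector $\ell\in\g_s$ and $r>0$ there is a loop at $x$ of length at most $Cr$ with $S(\gamma)=\exp v$, where $v\in\g_s$ and $|\langle\ell,v\rangle|\ge cr^s$. For $s=2$ this is Assumption~\ref{As2} for the form $\langle\ell,[\cdot,\cdot]\rangle$.

Let $s\ge3$. Since $\g_s=[\g_1,\g_{s-1}]$, \eqref{nonflat} provides a unit vector $w\in\g_{s-1}$ and a point $x'\in B(x,r)$ with
\[
|\langle\ell,[\pi(x')-\pi(x),w]\rangle|\ge cr.
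\]
Let $w_\ve=(\ve r)^{s-1}w$. By induction there are loops $\gamma_1$ at $x'$ and $\gamma_0$ at $x$, of length at most $C\ve r$, with
\[
S(\gamma_1)=\exp(w_\ve+v_1),\qquad S(\gamma_0)=\exp(-w_\ve+v_0),\qquad v_0,v_1\in\g_s.
\]
The length bound gives $\|v_i\|\le C(\ve r)^s$. Follow a geodesic to $x'$, traverse $\gamma_1$, return along the geodesic, and traverse $\gamma_0$. The resulting loop has
\[
\log S=[\pi(x')-\pi(x),w_\ve]+v_0+v_1 .
\]
The first term pairs with $\ell$ to at least $c\ve^{s-1}r^s$ in absolute value, and the others are $O(\ve^sr^s)$. A small fixed $\ve$ proves the claim.

Apply the claim with $\ell=u/\|u\|$ and $r^s=\delta\|u\|$, orienting the loop so that $\langle\ell,v\rangle>0$. As $\|v\|\le Cr^s$,
\[
\|u-v\|^2\le(1-2c\delta+C^2\delta^2)\|u\|^2.
\]
For a small fixed $\delta$ the factor is less than $1$. Repeat with $u-v$ in place of $u$, and so on. The lengths of the loops decrease geometrically, and their concatenation is the required loop.

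The upper bound in \eqref{dG} follows by traveling along a geodesic and correcting with a loop. The lower bound holds because $\pi$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Carnot}]
The metric $d_G$ is a length metric, and it is proper by \eqref{dG}, hence geodesic. For $s\ge2$, the central subgroup $\exp\g_s$ acts on $X_G$ as in Assumption~\ref{As}, with $a=s>d_W/2$. The quotient is $X_{G/\exp\g_s}$. Now apply Theorems~\ref{T:lift} and~\ref{T:BV} inductively, starting from $X_{\R^n}=X$. Commutation with $G'$ follows at each step from uniqueness in Theorem~\ref{T:lift}.
\end{proof}

\subsection{H\"ormander's theorem}

Fix $x_0\in X$ and normalize $\pi(x_0)=0$. Apply Theorem~\ref{T:Carnot} to the free nilpotent group of step $N$, starting at $y_0=(x_0,\mathrm{id})$. Write the lift as $\zeta_t=(\xi_t,\mathbf x_t)$. These processes are consistent as $N$ varies.

Fix $\alpha\in(1/4,1/d_W)$. By Kolmogorov's criterion, $\mathbf x$ is $\alpha$-H\"older for the Carnot-Carath\'eodory metric, and its H\"older norm on bounded intervals has all moments. For $N\ge3$ it is therefore a weakly geometric rough path over $\pi(\xi)$, and its higher levels are its signature \cite[Theorem 9.5]{FV}. Its area is the limit of the areas of dyadic polygonal approximations, because the proof of uniqueness in Section~\ref{S:end} applies to $\phi(x,x')=\frac12\pi(x)\wedge\pi(x')$.

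Let $V_1,\dots,V_n$ be vector fields on $\R^m$ that are bounded together with all their derivatives. Let $z_t$ solve the rough differential equation
\[
dz_t=\sum_iV_i(z_t)\,d\mathbf x^i_t
\]
from a fixed point $z_0$.

\begin{theorem}\label{T:Hor}
Suppose the Lie brackets of the $V_i$ of length at least two span $\R^m$ at $z_0$. Then $z_t$ has a $C^\infty$ density for each $t>0$. More precisely, for every $M$ and every bounded Borel function $f$ on $X$,
\[
\bigl|\E[f(\xi_t)e^{ib\cdot z_t}]\bigr|\le C_{M,t}\|f\|_\infty(1+|b|)^{-M},\qquad b\in\R^m .
\]
\end{theorem}

\begin{remark}
The fields $V_i$ themselves cannot be counted. If they are the coordinate fields of $\R^n$, then $z_t=z_0+\pi(\xi_t)$ lies in a copy of $\pi(X)$, which in our examples has Lebesgue measure zero.
\end{remark}

The proof uses an integration by parts estimate in the fibers. For $\Theta\in\g_l$ with $l\ge2$, write $\Theta F(x,g)=\frac d{dv}F(x,e^{v\Theta}g)|_{v=0}$.

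\begin{lemma}\label{L:IBP}
Let $F$ be a Borel function on $X_G$ whose derivatives $\Theta^iF$, $0\le i\le j$, are bounded and continuous along the flow of $\Theta$. Then
\[
|\E_{y_0}\Theta^jF(\zeta_\ve)|\le C_{j,\Theta}\,\ve^{-jl/d_W}\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
The constants in \eqref{wBE}, \eqref{HK} and \eqref{dG} do not change if we rescale $d$ and $\pi$, dilate $G$, and rescale time accordingly. So we may take $\ve=1$. Let $\kappa>0$ be such that $wBE(\kappa)$ holds.

Put $w(y)=1+d_G(y_0,y)$, $\|H\|_{(i)}=\sup|H|/w^i$ and $\Delta_uH(y)=H(e^{u\Theta}y)-H(y)$. For $|u|\le1$ and $y=(x,g)$,
\[
d_G(y,e^{u\Theta}y)\le C|g^{-1}e^{u\Theta}g|\le C|u|^{1/s}w(y).
\]
For fixed $\tau>0$ it follows that
\[
\|\Delta_uQ_\tau H\|_{(i+1)}\le C_{i,\tau}|u|^{\kappa/s}\|H\|_{(i)}.
\]
Here we use Lemma~\ref{L:weight} when the displacement is at most $\tau^{1/d_W}$, and the moment bounds otherwise.

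As $\Delta_u$ commutes with the semigroup, $\Delta_u^LQ_1F=(\Delta_uQ_{1/L})^LF$. So the $L$-th differences of $\varphi(v)=Q_1F(e^{v\Theta}y_0)$ are at most $C_L|u|^{L\kappa/s}\|F\|_\infty$ for $|v|\le1$. Choose $L$ with $L\kappa/s>j$. The characterization of H\"older spaces by finite differences \cite[Chapters 2 and 6]{DL} gives $|\varphi^{(j)}(0)|\le C\|F\|_\infty$. Finally, $\varphi^{(j)}(0)=\E_{y_0}\Theta^jF(\zeta_1)$ by commutation with $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hor}]
We use two deterministic facts, with $p=1/\alpha$.

First, for $N\ge4$ the step $N$ Euler approximation is a polynomial map $\Phi$ from the free step $N$ group to $\R^m$, and by \cite[Corollary 10.15]{FV},
\[
|z_\ve-\Phi(\mathbf x_\ve)|\le C_N\|\mathbf x\|_{p\text{-var};[0,\ve]}^{N+1/2}.
\]
We have $\Phi(\mathrm{id})=z_0$. For a Lie monomial $\Theta$ of length at most $N$, $\Theta\Phi(\mathrm{id})=V_\Theta(z_0)$, where $V_\Theta$ is the corresponding bracket of the $V_i$.

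Second, the equation generates a flow of smooth diffeomorphisms. Over an interval on which the $p$-variation is at most $1$, the derivatives of any fixed positive order of the flow and its inverse are bounded by a constant \cite[Proposition 11.11]{FV}.

\emph{Step 1: moments of the flow.} Let $\mathcal U$ be the flow from time $\ve$ to time $t$, and put
\[
K=\|(D\mathcal U)^{-1}\|_\infty+\sum_{j=1}^{M+1}\|D^j\mathcal U\|_\infty.
\]
Let $\tau_1,\tau_2,\dots$ be the successive times at which the $p$-variation since the previous time reaches $1$. We have $\Pb(\tau_1\le h)\to0$ as $h\to0$, uniformly in the starting point. So for each $\eta>0$ there is $\beta$ with $\E e^{-\beta\tau_1}\le\eta$ from all starting points. The strong Markov property gives $\Pb(\tau_j\le t)\le e^{\beta t}\eta^j$. Hence the number $\mathcal N$ of such intervals needed to cover $[\ve,t]$ has all exponential moments. The chain rule gives $K\le C^{\mathcal N}$, so $K$ has all moments, uniformly in $\ve$.

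\emph{Step 2: localization.} Choose monomials $\Theta_1,\dots,\Theta_m$, of lengths between $2$ and $s_0$, such that the vectors $V_{\Theta_i}(z_0)$ form a basis. Let $|f|\le1$ and let $R=|b|$ be large. Set
\[
\delta=\frac1{8(1+s_0)},\qquad\ve^{1/d_W}=R^{-4\delta}.
\]
Choose $N\ge\max(4,s_0)$, independent of $R$, so that $R^{1+\delta}\ve^{\alpha N}\le R^{-M}$.

Let $\Omega=\{K\le R^\delta\}$. Let $\chi(g)$ be a smooth cutoff equal to $1$ for $\|\log g\|\le R^{-3\delta}$ and to $0$ for $\|\log g\|\ge2R^{-3\delta}$, with $|\Theta_i^j\chi|\le CR^{3\delta j}$. By Step 1 and the moment bounds for $\mathbf x_\ve$, the complement of $\Omega\cap\{\chi(\mathbf x_\ve)=1\}$ has probability $O(R^{-M})$. Put $\psi=b\cdot\mathcal U\circ\Phi$. As $z_t=\mathcal U(z_\ve)$, the Euler estimate gives
\begin{equation}\label{loc}
\E[f(\xi_t)e^{ib\cdot z_t}]=\E\bigl[f(\xi_t)\mathbf 1_\Omega\,(\chi e^{i\psi})(\mathbf x_\ve)\bigr]+O(R^{-M}).
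\end{equation}

\emph{Step 3: non-stationary phase.} On $\Omega$ there is an index $\nu$ with
\[
|b\cdot D\mathcal U(z_0)V_{\Theta_\nu}(z_0)|\ge cR^{1-\delta}.
\]
Partition $\Omega$ into sets $\Omega_\nu$ according to the first such index, fix $\nu$, and write $\Theta=\Theta_\nu$. On the support of $\chi$, the function $\Theta\psi$ differs from its value at the identity by $O(R^{1-2\delta})$. Therefore, on this support,
\[
|\Theta\psi|\ge cR^{1-\delta},\qquad|\Theta^j\psi|\le CR^{1+\delta}\quad(1\le j\le M+1).
\]
So $\varrho=1/(i\Theta\psi)$ satisfies $|\Theta^j\varrho|\le CR^{-1+\delta+2\delta j}$ for $j\le M$. Apply $M$ times the identity
\[
Ae^{i\psi}=\Theta(\varrho Ae^{i\psi})-\Theta(\varrho A)e^{i\psi},
\]
starting from $A=\chi$. We obtain
\[
\chi e^{i\psi}=\sum_{j=0}^M\Theta^j(A_je^{i\psi}),\qquad|A_j|\le CR^{-M(1-4\delta)}.
\]

The diffusion commutes with $G'$, which is transitive on fibers. Hence, given the past up to time $\ve$, the law of $(\xi_t,\mathcal U)$ depends only on $\xi_\ve$. Define
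\[
F_j(x,g)=\E\bigl[f(\xi_t)\mathbf 1_{\Omega_\nu}(A_je^{i\psi})(g)\,\big|\,\xi_\ve=x\bigr].
\]
The contribution of $\Omega_\nu$ to \eqref{loc} is $\sum_j\E\,\Theta^jF_j(\zeta_\ve)$. By Lemma~\ref{L:IBP} it is at most
\[
C\ve^{-Ms_0/d_W}R^{-M(1-4\delta)}=CR^{-M/2}.
\]
Since $M$ is arbitrary, the theorem follows.
\end{proof}

\section{Examples}\label{S:ex}

All fractals in this section are unbounded and carry their geodesic metrics, which are comparable to the Euclidean metric. The map $\pi$ is the inclusion.

\subsection{Carpets and the Menger sponge}

Brownian motion on a generalized Sierpinski carpet is a fractional diffusion \cite{BB}. For carpets in $\R^2$ or $\R^3$ we have $d_W\le d_H+1<4$ by \cite[Theorem 3.20]{Ba}. The carpet contains the edges of each of its cells, so the boundaries of the square faces provide the loops in Assumption~\ref{As2}. Thus Theorems~\ref{T:Carnot} and~\ref{T:Hor} apply.

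For example, Brownian motion on the planar carpet, together with its L\'evy area, is a fractional diffusion of type $(2+\log8/\log3,\,d_W)$.

\subsection{Gaskets}

Let $SG_n\subset\R^n$ be the gasket built on a regular simplex. Its Brownian motion is a fractional diffusion with $d_H=\log_2(n+1)$ and $d_W=\log_2(n+3)$, see \cite{Ba,FHK}. It satisfies $wBE(d_W-d_H)$ by \cite[Theorem 3.7]{A}.

Take as cutoff for $B(x,r)$ the indicator of the union of the cells of size comparable to $r$ that meet the ball. This set has a bounded number of boundary points, so $I(\chi,\rho)\le C\rho^{d_H}$. Hence $SG_n$ is $d_H$-critical. For $2\le n\le12$ we have $d_W<4$, and the triangular faces of cells provide the loops in Assumption~\ref{As2}.

\begin{theorem}\label{T:gasket}
Let $Y=(SG_n)_G$.
\begin{enumerate}
\item Let $n=2$, let $G$ be any Carnot group over $\R^2$, and put $\lambda=\log_23$. Then $Y$ satisfies \eqref{crit}, and $BV(Y)=KS^{\lambda,1}(Y)$ is dense in $L^1$. The locality, co-area and BV measure theorems of \cite{A} hold on $Y$. If $G$ is not abelian, then
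\[
\|f\|_{D/(D-\lambda)}\le C\,\mathbf{Var}(f)\qquad\text{for } f\in BV(Y),
\]
where $\mathbf{Var}$ is the variation defined in \cite{A}. The space $Y$ is not bi-Lipschitz equivalent to a product of two geodesic spaces with more than one point each.
\item Let $n=3$ and let $G$ be free of step two. Then $Y$ satisfies \eqref{crit} with $\lambda_1^*=\lambda_1^\#=2$, but $BV(Y)=\{0\}$.
\item Let $4\le n\le12$ and let $G$ have step two. Then $\lambda_1^*=\lambda_1^\#=2$, and \eqref{crit} fails on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements about exponents and \eqref{crit} follow from Theorems~\ref{T:BV} and~\ref{T:Carnot}. The BV theory in part 1 is then given by \cite[Theorems 4.9, 4.15, 4.18 and 4.24]{A}. Two assertions remain.

\emph{The space in part 1 is not a product.} A product of two non-trivial geodesic spaces contains a bi-Lipschitz image of a square. A rectifiable curve in $Y$ is horizontal, so it has the same length as its projection to the plane. Projecting a bi-Lipschitz square would thus give a Lipschitz map $[0,1]^2\to SG_2$ which multiplies the length of every segment by at least $c$. Its differential would be invertible almost everywhere, so its image would have positive area. But $SG_2$ has area zero.

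\emph{Triviality of $BV$ in part 2.} Here $d_H=2$, and we may take $\phi(x,x')=\frac12x\wedge x'$. Suppose $0\ne f\in KS^{2,1}(Y)$. There is $b\ne0$ for which $h(x)=\int f(x,u)e^{-ib\cdot u}du$ is non-zero in $L^1(\mu)$. Constants may now depend on $f$ and $b$. Compare $f(x,u)$ with $f(x',u+\phi(x,x')+v)$, and average over $|v|\le\rho^2$. This gives, for $\rho\le1$,
\begin{equation}\label{twistKS}
\iint_{d(x,x')<\rho}|h(x)-e^{ib\cdot\phi(x,x')}h(x')|\,d\mu\,d\mu\le C\rho^4 .
\end{equation}

Fix a unit cell $K$ on which $h$ is not almost everywhere zero. Call its subcells of side $2^{-j}$ the $j$-cells; they have measure comparable to $4^{-j}$. For a $j$-cell $w$ with barycenter $c_w$, let $h_w$ be the average over $w$ of $e^{ib\cdot\phi(c_w,x)}h(x)$. For adjacent $j$-cells put
\[
e_{ww'}=|h_w-e^{ib\cdot\phi(c_w,c_{w'})}h_{w'}|.
\]
By \eqref{curv} and \eqref{twistKS} with $\rho\asymp2^{-j}$,
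\begin{equation}\label{sume}
\sum_{w\sim w'}e_{ww'}\le C\qquad\text{uniformly in }j .
\end{equation}

By Lebesgue differentiation there is $\delta>0$ such that, for large $j$, a proportion at least $\delta$ of the $j$-cells have $|h_w|\ge2\delta$. So for each $l\le j$, at least $\delta4^l$ of the $l$-cells contain such a $j$-cell. The $j$-cells within an $l$-cell form a connected graph, and $\bigl||h_w|-|h_{w'}|\bigr|\le e_{ww'}$. By \eqref{sume}, all but $C/\delta$ of these $l$-cells have $|h_w|\ge\delta$ on every one of their $j$-cells. Call these $l$-cells good.

In a good $l$-cell, choose a face whose area bivector pairs with $b$ to at least $c4^{-l}$ in absolute value. Consider the central triangle of this face. The $j$-cells with an edge on its sides form a closed chain. The sum of $\phi(c_w,c_{w'})$ along the chain is the area bivector of the triangle, up to an error $O(2^{-l-j})$.

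Let $l_0$ be a large constant and $l_0\le l\le j-l_0$. The total phase $\theta$ of the chain then satisfies $|1-e^{i\theta}|\ge c4^{-l}$. Going once around the chain,
\[
\sum_{\text{chain}}e_{ww'}\ge\delta|1-e^{i\theta}|\ge c\delta4^{-l}.
\]

A pair of adjacent $j$-cells belongs to a bounded number of these chains, over all $l$. Indeed, their common point is the midpoint of a unique cell edge $E$. It can be a vertex of a central triangle only in the cell that has $E$ as an edge. It can be interior to a side of a central triangle only if that side is the maximal cell edge containing $E$.

For $l\ge l_0$ there are at least $\delta4^l/2$ good $l$-cells. Summing over them and over $l$ gives $\sum e_{ww'}\ge c\delta^2(j-2l_0)$. This contradicts \eqref{sume} as $j\to\infty$.
\end{proof}

The simplest case of part 1 is the Heisenberg bundle over the Sierpinski gasket. It has dimension $D=2+\log_23$ and walk dimension $\log_25<D$, and it satisfies $wBE(\log_2(5/3))$. Its sets of finite perimeter satisfy
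\[
\tm(E)^{2/D}\le C\,P(E).
\]

\begin{question}
For general vector fields as in Theorem~\ref{T:Hor}, does the pair $(\xi_t,z_t)$ satisfy two-sided sub-Gaussian estimates in the associated control metric? In Theorem~\ref{T:BV}, is $BV(Y)$ always trivial when $a=\lambda$?
\end{question}

\end{document}
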